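\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\trace}{{\rm trace}}
\newcommand{\res}{{\rm res}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\zed}{{\mathbb Z}}
\newcommand{\tbw}{{\textstyle\bigwedge}}
\newcommand{\br}{{\bf r}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bI}{{\bf I}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\centerline{\bf Invariants of several quantum matrices}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\bigskip\bigskip

\noindent{\bf Abstract}\quad We study the conjugation action of the quantum general linear group on $m$ quantum matrices, over an arbitrary commutative ring and at an arbitrary invertible parameter $q$. We prove that the algebra of invariants is generated by $q$-analogues of the coefficients of the characteristic polynomials of products of the matrices, and we describe the relations. We also show that it degenerates to a twisted affine semigroup algebra. It is therefore finitely generated, in degrees bounded independently of $q$ and of the ground ring, and it is Noetherian whenever the ground ring is. At a root of unity it is a finite module over a central copy of the classical ring of matrix invariants.

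\section{Introduction}

Procesi, \cite{Procesi}, shows that in characteristic $0$ the conjugation invariants of $m$ matrices of degree $n$ are generated by the traces of products of the matrices. Donkin, \cite{DonkinSeveral}, shows that over any field, and over $\zed$, they are generated by the coefficients of the characteristic polynomials of such products. The relations in arbitrary characteristic were found by Zubkov, \cite{Zubkov}. For a single quantum matrix the invariants form a polynomial algebra. This is due to Domokos and Lenagan, \cite{DL}, in the generic case and to Donkin, \cite[Proposition 7.1]{DonkinConj}, in general. For several quantum matrices, \cite[Section 6]{DonkinConj} describes the invariants by means of shifted trace functions on tilting modules, and \cite[Remark 6.9]{DonkinConj} leaves open the problem of finding generators.

We solve this problem for all $n$ and $m$, all commutative rings $k$ and all units $q\in k$. To an integer $r\geq 1$ and a word $w=h_1\ldots h_s$ in the letters $1,\ldots,m$ we attach an explicit invariant $\sigma_r(w)$. For $q=1$ it is the trace of $X_{h_1}\cdots X_{h_s}$ on the $r$th exterior power of the natural module. We prove, Theorem 4.3, that the ordered monomials in the $\sigma_r(w)$, with $r\leq n$ and $w$ a Lyndon word, span the algebra of invariants, and that in degrees at most $n$ they form a basis. The relations are given in Theorem 5.1. We also prove, Theorem 3.3, that the algebra has a basis indexed by the lattice points of a rational polyhedral cone, in which multiplication is given, up to powers of $q$ and lower terms, by addition of lattice points. This yields finite generation and the Noetherian property, uniformly in $k$ and $q$. The result on roots of unity is Corollary 5.2.

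The word ``algebra'' needs some care here. Let $A(n)$ be the bialgebra of quantum matrices of \cite{DD}. The invariants of \cite{DonkinConj} are defined using the multiplication map $A(n)^{\otimes m}\to A(n)$. This is a map of coalgebras, but it is not a map of algebras when $m>1$ and $A(n)$ is not commutative. We therefore give $A(n)^{\otimes m}$ the twisted product of a generalised quantum double (see \cite[Chapter 7]{Majid}). The space of invariants is unchanged, and it becomes a subalgebra, in general not commutative.

Our results do not follow from the classical ones by deformation. In each degree that argument excludes some values of $q$, and it gives no information at a prescribed root of unity. Nor is there a Reynolds operator with which to prove finiteness. For generic $q$, where there is one, finite generation and the Noetherian property of the closely related quantum moduli algebras are proved by Baseilhac, Faitg and Roche, \cite{BFR}; see \cite{BFR2} for complex roots of unity. Over rings of Laurent polynomials, finite generation of skein algebras is proved by diagrammatic methods for ${\rm SL}_2$ by Bullock, \cite{Bullock}, and for ${\rm SL}_3$ by Frohman and Sikora, \cite{FS}.

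Section 2 contains the definitions. In Section 3 we embed the invariants in a tensor product of two algebras of rectangular quantum matrices and determine their leading monomials. The method is in the spirit of the toric degenerations of Caldero, \cite{Caldero}, and Manon, \cite{Manon}, and of the basis of Howe, Tan and Willenbring, \cite{HTW}. In Section 4 we show that the monomials in the $\sigma_r(w)$ are triangular with respect to a crossing number, with powers of $q$ on the diagonal. Here we use the sorting of periodic words of Gessel and Reutenauer, \cite{GR}, and layered braids, an idea familiar from the work of Turaev, \cite{Turaev}, and Przytycki, \cite{Przytycki}, on skein modules. Section 5 deals with relations and with roots of unity.

\section{Class functions on several quantum matrices}

Let $k$ be a commutative ring and $q$ a unit of $k$. Thus $k$ is an algebra over the Laurent polynomial ring $k_0=\zed[q,q^{-1}]$. Let $E$ be the free $k$-module on $e_1,\ldots,e_n$ and define $T\in\End_k(E\otimes E)$ by
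$$T(e_a\otimes e_b)=\begin{cases} q\,e_b\otimes e_a, & a\leq b;\\ e_b\otimes e_a+(q-1)\,e_a\otimes e_b, & a>b.\end{cases}$$
Then $T$ satisfies the braid relation and $(T-q)(T+1)=0$. For matrices $X,Y$ with entries in an algebra, $X\otimes Y$ denotes the matrix with entry $x_{ir}y_{js}$ in row $(i,j)$ and column $(r,s)$.

The bialgebra $A=A(n)$ of \cite{DD} is generated by the entries of a matrix $\bc=(c_{ij})$, subject to $T(\bc\otimes\bc)=(\bc\otimes\bc)T$. Explicitly:
\begin{align*}
c_{ir}c_{is}&=c_{is}c_{ir};\\
c_{jr}c_{is}&=q\,c_{is}c_{jr} &&(i<j,\ r\leq s);\\
c_{js}c_{ir}&=c_{ir}c_{js}+(q-1)c_{is}c_{jr} &&(i<j,\ r<s).
\end{align*}
The comultiplication is $\delta(c_{ij})=\sum_r c_{ir}\otimes c_{rj}$. We write $G=G(n)$ for the quantum general linear group. All our $G$-modules are polynomial, i.e., are right $A$-comodules.

The {\it exponent} of a product of generators is the matrix $M$ whose entry $M_{ij}$ is the number of factors $c_{ij}$. We order exponents lexicographically, reading row by row. Let $c^M$ be the product with exponent $M$ whose factors are arranged row by row. These elements form a basis of $A$, \cite[Section 1.1]{DD}. Replacing $c_{ir}c_{js}$ by $c_{is}c_{jr}$, for $i<j$ and $r<s$, lowers the exponent, so the relations give:

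\medskip

\noindent(1)\quad{\sl Any product with exponent $M$ is a power of $q$ times $c^M$, plus a linear combination of elements $c^{M'}$, where $M'<M$ and $M'$ has the same row and column sums as $M$.}

\medskip

\noindent In particular, the order in which the factors of each $c^M$ are written affects neither the basis property nor the leading exponent of an element.

\begin{definition}
The algebra $B=B(n)$ of $m$ quantum matrices is generated by the entries of $n\times n$ matrices $X_h=(x^h_{ij})$, $1\leq h\leq m$, subject to
$$T(X_g\otimes X_h)=(X_h\otimes X_g)T\qquad\hbox{for all } g\leq h.$$
\end{definition}

This is a bialgebra, with $\delta(x^h_{ij})=\sum_r x^h_{ir}\otimes x^h_{rj}$. There is a bialgebra map $\mu:B\to A$ taking each $X_h$ to $\bc$; it plays the part of restriction to the diagonal subgroup. We have a grading $B=\bigoplus_\br B_\br$, where $\br=(r_1,\ldots,r_m)$ records the degree in each matrix, and we put $|\br|=r_1+\cdots+r_m$. For $f\in A$ we write $f(X_h)$ for its image under $\bc\mapsto X_h$.

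We shall compute inside $A(N)$, where $N=nm$. Let $P$ be the subalgebra of $A(N)$ generated by the first $n$ rows, and divide these rows into $n\times n$ blocks $Y_1,\ldots,Y_m$, from left to right. Let $P'$ be the subalgebra generated by the first $n$ columns, and divide these columns into blocks $Z_1,\ldots,Z_m$, from {\it bottom to top}. Each block satisfies the relations of $A$. By (1) we have linear isomorphisms from $A^{\otimes m}$ to $P$ and $P'$, taking $f_1\otimes\cdots\otimes f_m$ to $f_1(Y_1)\cdots f_m(Y_m)$ and $f_1(Z_1)\cdots f_m(Z_m)$.

Let $F$ be the flip of $E\otimes E$. The relations of $A(N)$ give, for $g<h$,
$$T(Y_g\otimes Y_h)=q\,(Y_h\otimes Y_g)F,\qquad F(Z_g\otimes Z_h)=(Z_h\otimes Z_g)T.$$
We twist the product of $P$, multiplying the product of elements of degrees $\br$ and $\br'$ by $q^e$, where $e=\sum_{h>g}r_hr'_g$. This removes the factor $q$ from the first identity and does not change the products $f_1(Y_1)\cdots f_m(Y_m)$. Let $D$ be the tensor product of the twisted algebra $P$ with $P'$.

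\begin{lemma}
(i) The map $A^{\otimes m}\to B$, taking $f_1\otimes\cdots\otimes f_m$ to $f_1(X_1)\cdots f_m(X_m)$, is an isomorphism of coalgebras.

(ii) There is an injective algebra map $\Phi:B\to D$ with $\Phi(X_h)=Y_hZ_h$. When $B$, $P$ and $P'$ are identified with $A^{\otimes m}$, it is the comultiplication.
\end{lemma}

\begin{proof}
The displayed identities show that the matrices $Y_hZ_h$ satisfy the relations of $B$, so $\Phi$ exists. The coalgebra map in (i) is surjective, since $X_h\otimes X_g=T(X_g\otimes X_h)T^{-1}$ for $g<h$. Its composite with $\Phi$ is the comultiplication of $A^{\otimes m}$, which is injective. Both parts follow.
\end{proof}

We define the algebra of invariants, or class functions, $C=C(n)$, to be the set of $f\in B$ such that
$$\sum\mu(f_{(1)})\otimes f_{(2)}=\sum\mu(f_{(2)})\otimes f_{(1)},\eqno{(2)}$$
where $\delta(f)=\sum f_{(1)}\otimes f_{(2)}$. The two sides of (2) are algebra maps $B\to A\otimes B$, so $C=\bigoplus_\br C_\br$ is a graded subalgebra. Under Lemma 2.2(i) the map $\mu$ becomes multiplication. Hence, by \cite[Lemma 6.1]{DonkinConj}, when $k$ is a field $C$ is the space $(A(n)^{\otimes m})^{G(n)}$ of \cite[Remark 6.9]{DonkinConj}.

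Let $V$ be a right $B$-comodule, free of finite rank over $k$, with coefficient matrix $X_V$. It is a $G$-module via $\mu$. For $\theta\in\End_G(V)$ the shifted trace function $\chi_\theta=\trace(\theta X_V)$ belongs to $C$. From the definition we have:

\medskip

\noindent(3)\quad{\sl $\chi_\theta\chi_{\theta'}=\chi_{\theta\otimes\theta'}$, and $\chi_{b\theta b^{-1}}=\chi_\theta$ for any isomorphism $b$ of $B$-comodules.}

\medskip

The exterior power $\tbw^r=\tbw^rE$ is the quotient of $E^{\otimes r}$ by the relations $e_ae_a=0$ and $e_ae_b=-q\,e_be_a$, $a<b$. It has a basis consisting of the increasing products $e_I$, for $r$-element subsets $I$ of $\{1,\ldots,n\}$. Let $E_h$ be the $B$-comodule $E$ with coefficient matrix $X_h$, and let $\tbw^r_h$ be its $r$th exterior power. On $E^{\otimes(a+b)}$, form the product of $ab$ operators $T$ which moves the first $a$ factors past the last $b$. It induces an isomorphism of $G$-modules
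$$\beta:\tbw^a\otimes\tbw^b\to\tbw^b\otimes\tbw^a,$$
and these maps satisfy the braid relation. We write $\beta_i$ for $\beta$ acting on the factors $i$ and $i+1$ of a tensor product. The relations of $B$ give:

\medskip

\noindent(4)\quad{\sl For $g\leq h$, the map $\beta:\tbw^a_g\otimes\tbw^b_h\to\tbw^b_h\otimes\tbw^a_g$ is an isomorphism of $B$-comodules.}

\begin{definition}
For $r\geq1$ and a non-empty word $w=h_1\ldots h_s$ in $1,\ldots,m$, we define $\sigma_r(w)=\chi_\theta$, where $\theta$ is the $G$-endomorphism $\beta_{s-1}\cdots\beta_2\beta_1$ of $\tbw^r_{h_1}\otimes\cdots\otimes\tbw^r_{h_s}$.
\end{definition}

\begin{remark}
For $q=1$ we get the trace of $X_{h_1}\cdots X_{h_s}$ on $\tbw^r$. For $r=1$ and $w=1\ldots1$ the formula is that of the quantum power sums of \cite{IOP}. The algebra $C$ need not be commutative. By (3) and (4), the products $\sigma_1(13)\sigma_1(2)$ and $\sigma_1(2)\sigma_1(13)$ are the shifted traces of $\beta_2^{-1}\beta_1\beta_2$ and $\beta_1^{-1}\beta_2\beta_1$ on $E_1\otimes E_2\otimes E_3$. These differ if $q\neq1$ and $n\geq2$.
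\end{remark}

For $n'\geq n$ there is a bialgebra map $\res:B(n')\to B(n)$, which sends $x^h_{ij}$ to $x^h_{ij}$ if $i,j\leq n$ and to $0$ otherwise. It takes $C(n')$ into $C(n)$. Its effect on $\chi_\theta$ is to restrict $\theta$ to the sum of the weight spaces for weights supported on $\{1,\ldots,n\}$. Hence it takes $\sigma_r(w)$ to $\sigma_r(w)$, which is $0$ if $r>n$.

\section{Leading monomials and finite generation}

For a matrix $M$ of non-negative integers we consider the conditions
$$\sum_{j\leq t}M_{i+1,j}\leq\sum_{j<t}M_{ij}\quad\hbox{for all } t.\eqno{(R_i)}$$
Fill row $i$ of a diagram, in weakly increasing order, with $M_{ij}$ entries $j$ for each $j$. Then $(R_i)$ says that row $i+1$ fits beneath row $i$ with strictly increasing columns. We say that $M$ satisfies $(C_j)$ if its transpose satisfies $(R_j)$.

For $1\leq i<N$ there is a bialgebra map $\pi_i:A(N)\to A(2)$. It sends the four $c_{rs}$ with $r,s\in\{i,i+1\}$ to the generators of $A(2)$, and every other $c_{rs}$ to the Kronecker symbol $\delta_{rs}$. This makes $A(N)$ a left and a right $A(2)$-comodule algebra. We call these structures the $i$th {\it row action} and the $i$th {\it column action}. A weight vector in an $A(2)$-comodule is called {\it primitive} if the subcomodule that it generates has no higher weight.

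\begin{lemma}
Let $k$ be a field and $0\neq v\in A(N)$. If $v$ is primitive for the $i$th row action (resp.\ column action), then its leading exponent satisfies $(R_i)$ (resp.\ $(C_i)$).
\end{lemma}

\begin{proof}
We treat rows; the argument for columns is the same. Let $R$ be the subalgebra generated by rows $i$ and $i+1$. By (1) we may write $v=\sum_u uv_u$ uniquely, where $u$ runs over the basis monomials in the other rows and $v_u\in R$. The action on each $u$ is trivial, so each $v_u$ is primitive. The non-zero terms $uv_u$ have distinct leading exponents. Hence we may assume that $v\in R$.

Factorising by columns, we see that $R$ is the direct sum of all $N$-fold tensor products of symmetric powers of the natural comodule. So its homogeneous components have good filtrations, \cite[Section 4]{DonkinStd} (see \cite{DonkinBook} for the left and right versions). The dimension of the space of primitive vectors of weight $(a,b)$ is therefore the multiplicity of $\nabla(a,b)$ in $R$. By Young's rule this is the number of semistandard tableaux of shape $(a,b)$ with entries in $\{1,\ldots,N\}$.

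The generators $c_{ir}$ are primitive, and so are the minors $c_{ir}c_{i+1,s}-c_{is}c_{i+1,r}$, $r<s$. A product of primitive vectors is primitive. Given a tableau, multiply together the minors corresponding to its columns of length two and the generators corresponding to its columns of length one. By (1), the leading exponent of the product is the matrix recording the contents of the two rows of the tableau. These exponents are distinct and satisfy $(R_i)$. So the products form a basis of the space of primitive vectors, and the leading exponent of $v$ is one of theirs.
\end{proof}

The algebra $D$ has a basis of monomials $x^\gamma$, obtained from the basis of $A$ through the identifications of $P$ and $P'$ with $A^{\otimes m}$. Here the exponent $\gamma=(M,M')$ consists of an $n\times N$ matrix and an $N\times n$ matrix. Let $\nu(M)$ be the sequence of row sums of $M$. Let $\lambda(M)=(\lambda(1),\ldots,\lambda(m))$, where $\lambda(h)$ is the sequence of column sums in the block $Y_h$. Similarly, let $\nu(M')$ be the sequence of column sums of $M'$, and let $\lambda(M')$ record the row sums in the blocks $Z_1,\ldots,Z_m$.

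We order the exponents $\gamma$ lexicographically by $(\nu(M),\lambda(M),M,M')$. This is a well-ordering compatible with addition. By (1), the product $x^\gamma x^{\gamma'}$ is a power of $q$ times $x^{\gamma+\gamma'}$, plus lower terms.

Let $\mathcal L$ be the set of $n\times N$ matrices which satisfy $(R_i)$ for all $i<n$ and $(C_j)$ for all $j$ not divisible by $n$. We define
$$\Gamma=\{(M,M')\mid M,\,(M')^{\rm t}\in\mathcal L,\ \ \nu(M)=\nu(M'),\ \ \lambda(M)=\lambda(M')\}.$$
This is the set of lattice points of a rational polyhedral cone, so it is a finitely generated monoid, by Gordan's lemma. Let $\Gamma_\br$ be the subset on which $|\lambda(h)|=r_h$ for all $h$.

An element of $\mathcal L$ is the same thing as a semistandard tableau of shape $\nu$ in which, for each $h$, the entries $(h-1)n+1,\ldots,hn$ form a Littlewood--Richardson tableau. Let $c^\nu_\lambda$ be the coefficient of the Schur function $s_\nu$ in $s_{\lambda(1)}\cdots s_{\lambda(m)}$. By the Littlewood--Richardson rule, \cite[I.9]{Macdonald}, we have
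$$|\Gamma_\br|=\sum_{\lambda,\nu}(c^\nu_\lambda)^2,\eqno{(1')}$$
where $\lambda(h)$ runs over partitions of $r_h$, and $\nu$ over partitions of $|\br|$, all with at most $n$ parts.

\begin{proposition}
If $k$ is a field and $0\neq f\in C_\br$, then the leading exponent of $\Phi(f)$ belongs to $\Gamma_\br$.
\end{proposition}

\begin{proof}
We identify $P$ and $P'$ with $B$ as vector spaces, so that $\Phi(f)=\delta(f)$. Let $V\subseteq P$ and $V'\subseteq P'$ be the smallest subspaces such that $\delta(f)\in V\otimes V'$. By coassociativity, $V$ is a right $B$-subcomodule and $V'$ is a left $B$-subcomodule. Applying $1\otimes\delta$ to Section 2, (2) gives
$$\sum\mu(f_{(1)})\otimes f_{(2)}\otimes f_{(3)}=\sum\mu(f_{(3)})\otimes f_{(1)}\otimes f_{(2)}.$$
The right hand side lies in $A\otimes V\otimes B$ and the left hand side lies in $A\otimes B\otimes V'$. It follows that $V$ is also a left $A$-subcomodule and $V'$ is also a right $A$-subcomodule.

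Consequently $V$ and $V'$ are graded by the weights $(\nu,\lambda)$. Moreover $V$, as a subspace of $A(N)$, is stable under the $i$th row action for $i<n$, and under the $j$th column action for $j$ not divisible by $n$. Indeed the former comes from the left coaction of $A$, and the latter from the right coaction of one tensor factor of $B=A^{\otimes m}$. The same holds for $V'$, with rows and columns interchanged.

Every exponent $(M,M')$ occurring in $\Phi(f)$ has $\lambda(M)=\lambda(M')$, since $\Phi(X_h)=Y_hZ_h$. It also has $\nu(M)=\nu(M')$, as one sees by projecting the first factor of Section 2, (2) to the diagonal torus. Thus $\Phi(f)\in\bigoplus V_{\nu,\lambda}\otimes V'_{\nu,\lambda}$. By minimality, the weights of $V$ and of $V'$ are exactly those $(\nu,\lambda)$ for which the component of $\Phi(f)$ is non-zero.

Let $(M,M')$ be the leading exponent, and let $(\nu,\lambda)$ be its weight. This is the lexicographically greatest weight of $V$ and of $V'$. So all elements of $V_{\nu,\lambda}$ and $V'_{\nu,\lambda}$ are primitive for the actions listed above. Taking in $\Phi(f)$ the coefficient of the monomial of $P'$ with exponent $M'$, we get an element of $V_{\nu,\lambda}$ with leading exponent $M$. In the same way we get an element of $V'_{\nu,\lambda}$ with leading exponent $M'$. The result now follows from Lemma 3.1.
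\end{proof}

\begin{theorem}
Let $k$ be any commutative ring and $q$ any unit of $k$.

(i) The algebra $C$ is obtained by base change from $k_0$. It has a $k$-basis $b_\gamma$, $\gamma\in\Gamma$, such that $\Phi(b_\gamma)=x^\gamma+$ lower terms. We have
$$b_\gamma b_{\gamma'}\in q^{e(\gamma,\gamma')}b_{\gamma+\gamma'}+\sum_{\gamma''<\gamma+\gamma'}k\,b_{\gamma''}$$
for certain integers $e(\gamma,\gamma')$.

(ii) The algebra $C$ is finitely generated, in degrees bounded by a number which depends only on $n$ and $m$.

(iii) If $k$ is Noetherian then $C$ is left and right Noetherian. If $k$ is a domain then so is $C$.

(iv) For $n'\geq n$, the map $\res:C(n')\to C(n)$ is surjective.
\end{theorem}

\begin{proof}
(i) The space $C_\br$ is the kernel of a map $\psi$ which is defined over $k_0$, between free modules of finite rank. Over ${\mathbb Q}(q)$ the coalgebra $A$ is cosemisimple, and the characters of its simple comodules are the Schur functions. So in that case
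$$C_\br\cong\bigoplus_\lambda\End_G\big(L(\lambda(1))\otimes\cdots\otimes L(\lambda(m))\big),$$
which has dimension $|\Gamma_\br|$, by $(1')$. By semicontinuity, $\dim C_\br\geq|\Gamma_\br|$ over every field.

Let $\eta:C_\br\to k^{\Gamma_\br}$ record the coefficients in $\Phi(f)$ of the $x^\gamma$, $\gamma\in\Gamma_\br$. Over a field $\eta$ is injective, by Proposition 3.2, and hence bijective. In particular $\psi$ has the same rank over every residue field of the domain $k_0$. So its cokernel is projective, and its kernel is a direct summand whose formation commutes with base change. Over $k_0$, the map $\eta$ is a map of finitely generated projective modules which is bijective over every residue field, so it is an isomorphism.

Let the $b_\gamma$ correspond under $\eta$ to the standard basis. The leading exponent of $\Phi(b_\gamma)$ lies in $\Gamma_\br$, by Proposition 3.2 over ${\mathbb Q}(q)$, so it is $\gamma$. The multiplication rule follows from the one for $D$.

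(ii) By (i) and induction, $C$ is generated by the $b_\gamma$ with $\gamma$ in a finite generating set of $\Gamma$.

(iii) Filter $C$ by the well-ordered monoid $\Gamma$. The associated graded algebra is generated by finitely many elements which commute up to powers of $q$. It is therefore a quotient of an iterated skew polynomial ring over $k$, and is Noetherian if $k$ is. Two one-sided ideals $I\subseteq I'$ of $C$ with the same leading terms are equal, so $C$ is Noetherian too. The last assertion is clear from (i).

(iv) Inserting zero rows and columns embeds the monoid $\Gamma$ for $n$ in that for $n'$. The map $\res$ commutes with comultiplication, preserves the monomials involving only indices at most $n$, and kills the others. So, by the definition of $b_\gamma$, it takes $b_\gamma$ to $b_\gamma$ for each $\gamma$ in the smaller monoid.
\end{proof}

\section{Generators}

A {\it Lyndon word} is a non-empty word which is lexicographically smaller than each of its proper rotations. We call an infinite word {\it periodic} if it has the form $w^\infty=www\ldots$. Deleting the first letter is a permutation of the set of periodic words. Its orbits correspond to the Lyndon words $w$, and $w^\infty$ is the least element of its orbit. We denote the inverse permutation by $u\mapsto u^-$, and write $u^-=h(u)u$, where $h(u)$ is a letter.

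For a finite multiset $U$ of periodic words, the {\it crossing number} $\kappa(U)$ is the number of pairs $(u,u')$ in $U$, counted with multiplicity, such that $u<u'$ and $u^->(u')^-$. Equivalently, we count the pairs with $u<u'$ and $h(u)>h(u')$.

Consider a product
$$f=\sigma_{a_1}(w_1)\cdots\sigma_{a_l}(w_l),$$
where the $w_j$ are Lyndon words, not necessarily distinct. Let $U(f)$ be the multiset consisting of $a_j$ copies of the orbit of $w_j^\infty$, for each $j$, and put $\kappa(f)=\kappa(U(f))$. By Section 2, (3), we have $f=\chi_\theta$, where $\theta$ is a tensor product of $l$ cyclic braids. It acts on a tensor product $V$ of exterior powers, whose positions $t=1,\ldots,s$ are divided into $l$ consecutive blocks.

Let $h_t$ be the letter in position $t$. Let $t^-$ and $t^+$ be the cyclic predecessor and successor of $t$ in its block, and put $u_t=h_th_{t^+}h_{t^{++}}\ldots$. Thus $u_{t^-}=u_t^-$, and $\theta$ moves position $t$ to position $t^-$. We sort the positions by increasing $u_t$, breaking ties by the number of the block, and let $\rho(t)$ be the new position of $t$. Let $V'$ be the $B$-comodule obtained by putting the factors of $V$ in this order. The letters attached to the factors of $V'$ are weakly increasing.

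\begin{lemma}
We have $f=\chi_{\theta'}$, where $\theta'\in\End_G(V')$ is a product of maps $\beta_i^{\pm1}$ along a reduced expression for the permutation $\rho(t)\mapsto\rho(t^-)$. The strands which start at $\rho(t)<\rho(t')$ cross if and only if $u_t<u_{t'}$ and $u_t^->u_{t'}^-$.
\end{lemma}

\begin{proof}
Suppose that the strands of a braid carry distinct integer labels. Call the braid {\it layered} if each crossing is $\beta$ when the strand entering on the left has the greater label, and is $\beta^{-1}$ otherwise. A layered braid may be drawn with its strands in distinct parallel planes. So it depends only on the initial and final order of the labelled strands, and may be written along any reduced expression for its permutation. The inverse of a layered braid is layered.

Let $b:V\to V'$ be the layered braid with permutation $\rho$ in which the strand starting at $t$ has label $t$. Write it along a reduced expression. Then each crossing is a map $\beta^{-1}$, applied to positions $t<t'$ with $u_t\geq u_{t'}$, and hence with $h_t\geq h_{t'}$. By Section 2, (4) and (3), $b$ is an isomorphism of $B$-comodules and $f=\chi_{\theta'}$, where $\theta'=b\theta b^{-1}$.

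Label each strand of $\theta'$ by the position which it occupies after $\theta$ and before $b$. Then $b$ is layered. So is $\theta$, since in each block the strand which moves from the first position to the last has the greatest label. The braid $b^{-1}$ is layered if the strand ending at $t$ is labelled $t$, whereas we have labelled it $t^-$. This changes the relative order of two labels only when one strand ends at the first position of a block and the other ends in the same block. But such strands do not cross in $b^{-1}$: since $w_j$ is a Lyndon word, the first position of a block has the least $u_t$ in that block. Hence $\theta'$ is layered, and the first assertion follows.

If $u_t=u_{t'}$ then $u_{t^-}=u_{(t')^-}$, and both ties are broken in the same way. This gives the second assertion.
\end{proof}

For a sequence of subsets $\bI=(I_1,\ldots,I_s)$ we put $e_\bI=e_{I_1}\otimes\cdots\otimes e_{I_s}$. Let $\inv(\bI)$ be the number of pairs $x\in I_p$, $y\in I_{p'}$ with $p<p'$ and $x>y$, summed over $p,p'$. Suppose that $e_{\bI'}$ occurs in $\beta_p^{\pm1}e_\bI$, and put $I=I_p$, $J=I_{p+1}$.

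\medskip

\noindent(1)\quad{\sl We have $\inv(\bI')\leq\inv(\bI)+|I||J|$. Equality holds if and only if $\max I<\min J$ and $\bI'$ is obtained by interchanging $I$ and $J$. The coefficient of this term is $q^{|I||J|}$ for $\beta$, and $1$ for $\beta^{-1}$.}

\medskip

Indeed $\beta^{\pm1}$ preserves the multiset union of $I$ and $J$, so only the inversions between these two factors can change. Their number lies between $0$ and $|I||J|$. If it passes from $0$ to $|I||J|$, then both $I$ and the new right hand set consist of the $|I|$ least elements of the union, and the assertion on equality follows. To find the coefficient, lift $e_I\otimes e_J$ to the increasing tensor in a tensor power of $E$. A tensor which maps to a non-zero multiple of $e_J\otimes e_I$ has at least $|I||J|$ inversions. So each of the $|I||J|$ operators $T^{\pm1}$ must interchange an increasing pair, and it does so with coefficient $q$ for $T$, and $1$ for $T^{-1}$.

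\medskip

We now fix $d\geq1$ and construct a linear form with which to test invariants of degree $d$. Let $\Omega$ be the set of pairs $x=(u,i)$, where $u$ is a periodic word of period at most $d$ and $1\leq i\leq d$. We order $\Omega$ lexicographically, take $n=|\Omega|$, and index the basis of $E$ by $\Omega$. Put $x^-=(u^-,i)$ and $h(x)=h(u)$.

Take commuting indeterminates $z_{w,i}$, for Lyndon words $w$ of length at most $d$ and $1\leq i\leq d$. Put $z_x=z_{w,i}$ if $x=(w^\infty,i)$ with $w$ a Lyndon word, and $z_x=1$ otherwise. Define matrices $W_1,\ldots,W_m$ over $k[z]$ by
$$W_he_x=\begin{cases}z_x\,e_{x^-}, & h(x)=h;\\ 0, & \hbox{otherwise.}\end{cases}$$
The map $x\mapsto x^-$ preserves the order among those $x$ with $h(x)=h$. So $W_h\otimes W_h$ commutes with $T$, and $\bc\mapsto W_h$ defines an algebra map $A\to k[z]$. By Lemma 2.2 we have a linear map
$$\xi:B\to k[z],\qquad f_1(X_1)\cdots f_m(X_m)\mapsto f_1(W_1)\cdots f_m(W_m).$$
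By the crossing number of a monomial in the $z_{w,i}$ we mean that of the multiset which contains one copy of the orbit of $w^\infty$ for each factor $z_{w,i}$. We write $\varepsilon_a(z_w)$ for the $a$th elementary symmetric function of $z_{w,1},\ldots,z_{w,d}$.

\begin{proposition}
Let $f=\sigma_{a_1}(w_1)\cdots\sigma_{a_l}(w_l)$ have total degree $d$. Then, for some integer $e$, the difference
$$\xi(f)-q^e\,\varepsilon_{a_1}(z_{w_1})\cdots\varepsilon_{a_l}(z_{w_l})$$
is a linear combination of monomials of crossing number less than $\kappa(f)$.
\end{proposition}

\begin{proof}
Write $f=\chi_{\theta'}$ as in Lemma 4.1. Since the letters of $V'$ are weakly increasing, $\xi$ takes $X_{V'}$ to the tensor product of the corresponding exterior powers of the $W_h$. Hence
$$\xi(f)=\sum_\bI z^\bI\cdot\big(\hbox{coefficient of } e_\bI \hbox{ in } \theta'e_{\bI^-}\big).$$
Here $\bI$ runs over the sequences indexing the basis of $V'$ such that $h(x)=h_t$ for all $t$ and all $x\in I_{\rho(t)}$. The sequence $\bI^-$ is obtained by applying $x\mapsto x^-$ to each element, and $z^\bI$ is the product of the $z_x$ over all elements.

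Suppose that the coefficient for $\bI$ is non-zero. Since $\theta'$ preserves weights, the multiset union of the $I_p$ is stable under $x\mapsto x^-$. So it is a union of orbits, and the multiset $U$ of its first coordinates is the multiset attached to the monomial $z^\bI$.

Two elements $x,y$ with $h(x)=h(y)$ form an inversion of $\bI$ if and only if $x^-,y^-$ form an inversion of $\bI^-$. If $h(x)<h(y)$, then $x$ lies in an earlier factor than $y$, and $x^-<y^-$. Such a pair gives no inversion of $\bI^-$, and gives an inversion of $\bI$ exactly when $x>y$. In this case the first coordinates of $x$ and $y$ are distinct, as $h(x)\neq h(y)$. Therefore
$$\inv(\bI)-\inv(\bI^-)=\kappa(U).$$
On the other hand, by Lemma 4.1, $\kappa(f)$ is the sum over the crossings of $\theta'$ of the product of the degrees of the two exterior powers involved. So (1) gives $\kappa(U)\leq\kappa(f)$.

If equality holds, then every crossing simply interchanges two sets, so that $I_{\rho(t^-)}=I_{\rho(t)}^-$ for all $t$. For $x\in I_{\rho(t)}$, the letters $h(x),h(x^-),\ldots$ are then $h_t,h_{t^-},\ldots$. These determine the periodic word which is the first coordinate of $x$: it is $u_{t^+}$. Thus there are subsets $J_j$ of $\{1,\ldots,d\}$, of size $a_j$, such that
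$$I_{\rho(t)}=\{u_{t^+}\}\times J_j\qquad\hbox{for all $t$ in the $j$th block.}$$

Conversely, choose any such subsets $J_j$. In $\bI^-$ the position $\rho(t)$ carries $\{u_t\}\times J_j$. By Lemma 4.1, at each crossing the set on the left is entirely below the set on the right. By (1), the coefficient of $e_\bI$ is then a power of $q$ which depends only on $\theta'$. Moreover $z^\bI=\prod_j\prod_{i\in J_j}z_{w_j,i}$. Summing over the $J_j$ gives the result.
\end{proof}

We fix any total order on the pairs $(a,w)$, where $a\geq1$ and $w$ is a Lyndon word. An {\it ordered monomial} is a product of elements $\sigma_a(w)$ taken in weakly increasing order.

\begin{theorem}
Let $k$ be any commutative ring and $q$ any unit of $k$. For all $n$ and $m$, the algebra of invariants $C(n)$ is generated by the elements $\sigma_a(w)$, where $1\leq a\leq n$ and $w$ is a Lyndon word. More precisely, the ordered monomials of degree $\br$ span $C(n)_\br$, and they form a basis if $|\br|\leq n$.
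\end{theorem}

\begin{proof}
Let $d=|\br|\geq1$. Suppose first that $k$ is a field and that $n=|\Omega|$. Note that $n\geq d$.

Given a non-trivial linear relation between ordered monomials of degree $\br$, let $\kappa$ be the greatest crossing number which occurs. Apply $\xi$ and take the terms of crossing number $\kappa$. By Proposition 4.2 we get a non-trivial relation between distinct monomials in the $\varepsilon_a(z_w)$, $a\leq d$. This is impossible, since these are algebraically independent. So the ordered monomials are linearly independent.

We compare their number with the dimension. By the unique factorisation of words into Lyndon words, their generating function is
$$\prod_{a\geq1}\prod_w(1-(t^w)^a)^{-1}=\prod_{a\geq1}(1-t_1^a-\cdots-t_m^a)^{-1},\eqno{(2)}$$
where $t^w=t_{h_1}\cdots t_{h_s}$ for $w=h_1\ldots h_s$. By Theorem 3.3, for any $n\geq d$ the rank of $C_\br$ is the sum over $\lambda$ of the squared norms of the symmetric functions $s_{\lambda(1)}\cdots s_{\lambda(m)}$. We have $\sum_\lambda s_\lambda\otimes s_\lambda=\sum_\alpha\zeta_\alpha^{-1}p_\alpha\otimes p_\alpha$, where $\zeta_\alpha$ is the squared norm of the power sum $p_\alpha$, \cite[I.4]{Macdonald}. So the rank is
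$$\sum\frac{\zeta_{\alpha(1)\cup\cdots\cup\alpha(m)}}{\zeta_{\alpha(1)}\cdots\zeta_{\alpha(m)}},$$
summed over partitions $\alpha(h)$ of $r_h$. Each term is a product of multinomial coefficients, one for each size of part, and the sum is the coefficient of $t_1^{r_1}\cdots t_m^{r_m}$ in (2).

Thus, for $n=|\Omega|$, the ordered monomials form a basis of $C_\br$ over every field. By Theorem 3.3(i) they form a basis over $k_0$, and hence over every $k$. Finally, the restriction maps are surjective, by Theorem 3.3(iv), and take ordered monomials to ordered monomials. For $n'\geq n\geq d$ they are isomorphisms in degree $\br$, since the ranks agree. The result follows for all $n$.
\end{proof}

Combining this with Theorem 3.3(ii), we have the following.

\begin{corollary}
There is a finite set of pairs $(a,w)$, depending only on $n$ and $m$, such that the corresponding $\sigma_a(w)$ generate $C(n)$ for every $k$ and $q$.
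\end{corollary}

\begin{remark}
For $q=1$, Theorem 4.3 is the theorem of \cite{DonkinSeveral}, which we have not used. For $m=1$ it gives the generators of \cite[Proposition 7.1]{DonkinConj}. The degree bound in Corollary 4.4 is that of a generating set of $\Gamma$. We do not obtain a bound which is polynomial in $n$, as is known classically.
\end{remark}

\section{Relations and roots of unity}

Fix $\br$ and $n'\geq\max(n,|\br|)$. By Theorem 4.3, $C(n')_\br$ is free on the ordered monomials. So the linear relations between these monomials in $C(n)$ form the kernel of $\res:C(n')_\br\to C(n)_\br$.

In the following theorem $G=G(n')$, and $E$ is its natural module. For a partition $\nu$ we write $\tbw(\nu)$ for the tensor product of the exterior powers of $E$ whose degrees are the column lengths of $\nu$. For $\lambda=(\lambda(1),\ldots,\lambda(m))$ we write $V(\lambda)$ for the $B$-comodule $\tbw(\lambda(1))\otimes\cdots\otimes\tbw(\lambda(m))$, in which the $h$th factor is formed from $E_h$.

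\begin{theorem}
The kernel of $\res:C(n')_\br\to C(n)_\br$ is spanned by the functions $\chi_\theta$, where $\theta$ is a $G$-endomorphism of some $V(\lambda)$, with $|\lambda(h)|=r_h$, which factors through $\tbw(\nu)$ for a partition $\nu$ with more than $n$ parts.
\end{theorem}

\begin{proof}
These functions lie in the kernel, since such a module $\tbw(\nu)$ has no weight supported on $\{1,\ldots,n\}$. Over a field, tensor products of exterior powers are tilting modules, \cite{DonkinBook}, so the dimensions of the spaces of homomorphisms between them do not depend on the field or on $q$. As in the proof of Theorem 3.3, these spaces therefore commute with base change from $k_0$. The kernel of $\res$ does too, by Theorem 3.3(i) and (iv). So we may assume that $k$ is a field.

The coalgebra $B_\br$ is dual to a tensor product of $q$-Schur algebras, and so is quasi-hereditary. Its standard and costandard modules are $\Delta(\lambda)=\bigotimes_h\Delta(\lambda(h))$ and $\nabla(\lambda)=\bigotimes_h\nabla(\lambda(h))$. Refine the dominance order to a total order. Then $B_\br$ has a bicomodule filtration with sections
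$$B_{\leq\lambda}/B_{<\lambda}\cong\Hom_k(\Delta(\lambda),\nabla(\lambda)),$$
see \cite[Remark 4.1]{DonkinConj}. A class function in $B_{\leq\lambda}$ has image in $\Hom_G(\Delta(\lambda),\nabla(\lambda))$.

The tilting module $V(\lambda)$ has highest weight $\lambda$, with multiplicity one. So we have an embedding $\iota:\Delta(\lambda)\to V(\lambda)$ whose cokernel has a standard filtration, and a surjection $p:V(\lambda)\to\nabla(\lambda)$ whose kernel has a costandard filtration. The space of bicomodule maps from $\End_k(V(\lambda))$ to the section above is one dimensional. Hence the image of $\chi_\theta$ in the section is $p\theta\iota$, up to a fixed non-zero scalar.

On restriction to $G$, standard and costandard filtrations give Weyl and good filtrations, \cite[Section 4]{DonkinStd}. The multiplicity of $\Delta(\nu)$ in $\Delta(\lambda)$, and of $\nabla(\nu)$ in $\nabla(\lambda)$, is $c^\nu_\lambda$. We use the following fact about highest weight categories, \cite[Theorem 3.1]{AST}, \cite{BT}. If $X$ has a standard filtration and $Y$ a costandard filtration, then $\Hom(X,Y)$ has a basis consisting, for each $\nu$, of $(X:\Delta(\nu))(Y:\nabla(\nu))$ maps which factor through the indecomposable tilting module of highest weight $\nu$. That module is a summand of $\tbw(\nu)$. So $\Hom_G(\Delta(\lambda),\nabla(\lambda))$ has a basis consisting of $(c^\nu_\lambda)^2$ composites $\Delta(\lambda)\to\tbw(\nu)\to\nabla(\lambda)$ for each $\nu$.

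Since $\Ext^1_G$ vanishes from modules with a Weyl filtration to modules with a good filtration, the first arrow extends along $\iota$ and the second lifts along $p$. Thus each basis element is $p\theta\iota$ for some $\theta$ which factors through $\tbw(\nu)$. By induction on $\lambda$, the corresponding $\chi_\theta$ form a basis of $C(n')_\br$.

Those for which $\nu$ has more than $n$ parts restrict to $0$. If $\nu$ has at most $n$ parts and $c^\nu_\lambda\neq0$, then each $\lambda(h)$ has at most $n$ parts. So the number of remaining basis elements is $\dim C(n)_\br$, by Theorem 3.3(i). Since $\res$ is surjective, they restrict to a basis. The result follows.
\end{proof}

Finally, let $k$ be a field and $q$ a primitive $l$th root of unity. We write $\bar B$ and $\bar C$ for the algebras $B$ and $C$ at parameter $1$. Thus $\bar C$ is the classical ring of invariants of $m$ matrices over $k$.

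\begin{corollary}
The substitution $x^h_{ij}\mapsto(x^h_{ij})^l$ embeds $\bar C$ in the centre of $C$, and $C$ is a finitely generated module over the image.
\end{corollary}

\begin{proof}
In $A(n)$ and in $A(N)$ the elements $c_{ij}^l$ are central, and $\delta(c_{ij}^l)=\sum_rc_{ir}^l\otimes c_{rj}^l$, see \cite{DD}, \cite[3.2]{DonkinBook}. Hence $\Phi((x^h_{ij})^l)$ is a sum of products of $l$th powers of generators of $D$. These powers remain central after the twist, since $q^l=1$. As $\Phi$ is injective, $(x^h_{ij})^l$ is central in $B$.

The substitution therefore defines a bialgebra map ${\rm Fr}:\bar B\to B$ with central image. It is compatible with $\mu$, so it takes $\bar C$ into $C$. Let $\bar b_\gamma$, $\gamma\in\Gamma$, be the basis of $\bar C$ given by Theorem 3.3. Then $\Phi({\rm Fr}(\bar b_\gamma))$ has leading exponent $l\gamma$, so ${\rm Fr}$ is injective on $\bar C$. Since $\Gamma$ is finitely generated, we have $\Gamma=\Gamma_0+l\Gamma$ for a finite set $\Gamma_0$. By induction on leading exponents, the $b_\gamma$ with $\gamma\in\Gamma_0$ generate $C$ as a module over ${\rm Fr}(\bar C)$.
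\end{proof}

\end{document}
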